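\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\lxe}{\Lip(X,E)}
\newcommand{\lxom}{\Lip(X_1,\ma_1)}
\newcommand{\lxtm}{\Lip(X_2,\ma_2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Isometries on spaces of vector-valued Lipschitz maps]
{Short proofs for isometries and hermitian operators on spaces of
vector-valued Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Oi on vector-valued Lipschitz spaces
with the norm $\|\cdot\|_{\infty}+L(\cdot)$. The principal one describes the
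unital surjective linear isometries on $\Lip(X,\ma)$, where $\ma$ is a unital
$C^{*}$-algebra with trivial center. We deduce it from Kadison's theorem and an
elementary observation: a unital surjective linear isometry for the sum of a
$C^{*}$-norm and a seminorm vanishing at $1$ preserves each summand. The other
theorem describes the hermitian operators on $\lxe$ for a complex Banach space
$E$. We prove it directly from the Hahn--Banach theorem. The two proofs are
independent.
\end{abstract}
\maketitle

\section{Introduction and Main results}

Let $X$ be a compact metric space and $E$ a complex Banach space. For a map
$F:X\to E$ put
\[
L(F)=\sup_{x\neq y}\frac{\|F(x)-F(y)\|}{d(x,y)},
\]
with $L(F)=0$ if $X$ is a single point. The maps with $L(F)<\infty$ form the
Banach space $\lxe$, which we always equip with the sum norm
\[
\|F\|_{L}=\|F\|_{\infty}+L(F).
\]

\subsection{Surjective linear isometries}
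The model for the results discussed here is the following classical theorem.

\begin{theorem}[Kadison {\cite[Theorem 7]{Kad}}]\label{kadison}
Let $J$ be a surjective complex linear isometry between unital
$C^{*}$-algebras with $J(1)=1$. Then $J$ is a Jordan $*$-isomorphism, that is,
$J(a^{*})=J(a)^{*}$ and $J(ab+ba)=J(a)J(b)+J(b)J(a)$ for all $a,b$.
\end{theorem}

It applies to the algebra $C(X,\ma)$ of continuous maps into a unital
$C^{*}$-algebra $\ma$, but not to $\Lip(X,\ma)$, since $\|\cdot\|_{L}$ is not
a $C^{*}$-norm. Isometries of $\Lip(X,\ma)$ were described by Hatori and Oi
\cite{HO} for commutative $\ma$, and the unital ones by Oi \cite{Oi1} for
matrix algebras. Following \cite{Oi2}, call $\ma$ a \emph{unital factor
$C^{*}$-algebra} if its center is $\mathbb{C}1$. Our main purpose is to give a
simple proof of the next theorem.

\begin{theorem}[Oi {\cite[Theorem 1.2]{Oi2}}]\label{main}
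For $j=1,2$, let $X_j$ be a compact metric space and $\ma_j$ a unital factor
$C^{*}$-algebra. For a map $U:\lxom\to\lxtm$ the following are equivalent.
\begin{enumerate}
\item[(i)] $U$ is a surjective complex linear isometry and $U(1)=1$.
\item[(ii)] There are a unital surjective complex linear isometry
$\psi:\ma_1\to\ma_2$ and a surjective isometry $\varphi:X_2\to X_1$ with
\[
UF(y)=\psi(F(\varphi(y))),\qquad F\in\lxom,\ y\in X_2.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{Oi2}, the only earlier one we know, has three stages. First
the hermitian operators on $\lxe$ are determined, using the scalar case from
\cite{BJJV}. Then Sinclair's description of the hermitian operators on a
$C^{*}$-algebra and the scalar isometry theorem from \cite{HO} give the formula
in (ii) on $\Lip(X_1)\otimes\ma_1$. Finally, since this subspace is not known
to be dense for $\|\cdot\|_{L}$, the formula is extended by an analysis of
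Myers' T-sets.

We use none of these stages. We show at the outset that $U$ preserves
$\|\cdot\|_{\infty}$ and $L(\cdot)$ separately. After that Theorem
\ref{kadison} applies, and density is needed only in the supremum norm.

This plan comes from the commutative theory. Jarosz \cite{Ja} proved that
unital surjective isometries between suitable subspaces of commutative
$C^{*}$-algebras, for norms such as $\|\cdot\|_{L}$, preserve the supremum
norm, and Hatori and Oi \cite{HO} combined his theorem with the Banach--Stone
theorem. From Jarosz we also take the first step, which is to compare the norms
of $F+t1$ and $UF+t1$ for large $t$. His argument continues with peaking
functions. The new step here is to note instead that $U$ preserves the quantity
\[
\Delta(F)=\max\sigma(\re F)+\min\sigma(\im F),
\]
and that one inequality for $\Delta$ forces $U$ to preserve self-adjointness.
Neither commutativity nor the Lipschitz structure enters this step.

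Section \ref{sec:herm} treats hermitian operators and is not used afterwards.
Section \ref{sec:ext} shows that a unital isometry extends to
$C(X_1,\ma_1)$; its main statement is Proposition \ref{key}. Section
\ref{sec:proof} completes the proof of Theorem \ref{main}.

\subsection{Hermitian operators}
A bounded operator $T$ on a complex Banach space $V$ is \emph{hermitian} if
$\omega(Tv)\in\mathbb{R}$ whenever $v\in V$ and $\omega\in V^{*}$ satisfy
$\|\omega\|\le1$ and $\omega(v)=\|v\|$. This agrees with the definition by
semi-inner products, and it holds if and only if $e^{itT}$ is an isometry for
every $t\in\mathbb{R}$; see \cite{BD} and \cite[Theorem 5.2.6]{FJ}.

The hermitian operators on $\lxe$ were found by Botelho, Jamison,
Jim\'enez-Vargas and Villegas-Vallecillos \cite{BJJV} for $E=\mathbb{C}$, and
by Oi for finite-dimensional $E$ \cite{Oi1} and then for every $E$
\cite{Oi2}. The last result is the other main theorem of \cite{Oi2}. Although
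we do not need it for Theorem \ref{main}, we give a short proof of it as well
(Theorem \ref{hermitian}), without appeal to the scalar case.

\subsection{Notations and Remarks}
For a function $f:X\to\mathbb{C}$ and $e\in E$, the map $x\mapsto f(x)e$ is
written $f\otimes e$. We abbreviate $\Lip(X,\mathbb{C})$ to $\Lip(X)$, and
$\mathbb{B}(E^{*})$ is the closed unit ball of $E^{*}$.

In a unital $C^{*}$-algebra we put $\re F=(F+F^{*})/2$ and
$\im F=(F-F^{*})/2i$. If $a$ is self-adjoint, $\max a$ and $\min a$ denote the
largest and smallest points of its spectrum $\sigma(a)$. Thus
$\max(-a)=-\min a$, and $(\min a)1\le a\le(\max a)1$. In particular
$\max(a+b)\le\max a+\max b$ for self-adjoint $a$ and $b$. A subspace is
\emph{self-adjoint} if it is closed under the involution.

\section{Hermitian operators on $\lxe$}\label{sec:herm}

Let $\mn$ be the set of linear functionals $\nu$ on $\lxe$ such that
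$|\nu(F)|\le L(F)$ for all $F$. These functionals vanish on constant maps, and
$\mn$ is stable under multiplication by scalars of modulus one. By the
Hahn--Banach theorem, each $G\in\lxe$ admits $\nu\in\mn$ with $\nu(G)=L(G)$.

In the two lemmas below, $T$ is a hermitian operator on $\lxe$. Suppose that
$H\in\lxe$, $x\in X$, $e^{*}\in\mathbb{B}(E^{*})$ and $\nu\in\mn$ satisfy
$e^{*}(H(x))=\|H\|_{\infty}$ and $\nu(H)=L(H)$. The functional
$F\mapsto e^{*}(F(x))+\nu(F)$ has norm at most one and takes the value
$\|H\|_{L}$ at $H$. Hence
\begin{equation}\label{real}
e^{*}(TH(x))+\nu(TH)\in\mathbb{R}.
\end{equation}
The first lemma and the idea of its proof are those of
\cite[Lemma 2.2]{Oi2}.

\begin{lemma}\label{const}
There is a hermitian operator $\phi$ on $E$ such that
$T(1\otimes e)=1\otimes\phi(e)$ for all $e\in E$.
\end{lemma}

\begin{proof}
Let $\|e\|=1$ and let $e^{*}\in\mathbb{B}(E^{*})$ satisfy $e^{*}(e)=1$. For
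$H=1\otimes e$, relation \eqref{real} holds for every $x\in X$ and every
$\nu\in\mn$. Taking $\nu=0$ shows that $e^{*}(TH(x))$ is real. Taking $\nu$
with $\nu(TH)=iL(TH)$ then shows that $L(TH)=0$. So $T$ maps constants to
constants, and this defines a bounded operator $\phi$ on $E$. It is hermitian
because $e^{*}(\phi(e))=e^{*}(TH(x))\in\mathbb{R}$.
\end{proof}

As in \cite{Oi2}, we next modify a map so that it attains its supremum norm at
a prescribed point. Doing this for a whole arc of rotations at once is what
shortens the argument.

\begin{lemma}\label{local}
If $F\in\lxe$ and $F(x_0)=0$, then $TF(x_0)=0$.
\end{lemma}

\begin{proof}
We may assume that $L(F)\le1$, so that $\|F(x)\|\le r(x)$, where
$r=d(\cdot,x_0)$. Let $\|e\|=1$, let $e^{*}\in\mathbb{B}(E^{*})$ satisfy
$e^{*}(e)=1$, and fix $t>8\|r\|_{\infty}$. For $|\lambda|=1$ with
$\re\lambda\ge1/2$, put
\[
G=F-4r\otimes e,\qquad H=t(1\otimes e)+\lambda G.
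\]
For $0\le s\le t/8$ we have
$|t-4\lambda s|^{2}\le t^{2}-4ts+16s^{2}\le(t-s)^{2}$. Therefore
\[
\|H(x)\|\le|t-4\lambda r(x)|+r(x)\le t=e^{*}(H(x_0)),\qquad x\in X.
\]
Choose $\nu\in\mn$ with $\nu(G)=L(G)$. Then $\bar\lambda\nu(H)=L(H)$, so
\eqref{real} and Lemma \ref{const} give
\[
t\,e^{*}(\phi(e))+\lambda\,e^{*}(TG(x_0))+\nu(TG)\in\mathbb{R}.
\]
Only the middle term depends on $\lambda$. Its imaginary part is thus constant
as $\lambda$ runs over an arc, which forces $e^{*}(TG(x_0))=0$. The same
argument with $0$ in place of $F$ gives $e^{*}(T(r\otimes e)(x_0))=0$. Hence
$e^{*}(TF(x_0))=0$. If $TF(x_0)\ne0$, the choice $e=TF(x_0)/\|TF(x_0)\|$ gives
a contradiction.
\end{proof}

\begin{theorem}[Oi {\cite[Theorem 2.3]{Oi2}}]\label{hermitian}
For every compact metric space $X$ and every complex Banach space $E$, the
hermitian operators on $\lxe$ are exactly the maps of the form
\[
TF(x)=\phi(F(x)),\qquad F\in\lxe,\ x\in X,
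\]
where $\phi$ is a hermitian operator on $E$.
\end{theorem}

\begin{proof}
If $T$ has this form, then $e^{itT}F=e^{it\phi}\circ F$. So $e^{itT}$ is an
isometry for every real $t$, and $T$ is hermitian. Conversely, if $T$ is
hermitian, take $\phi$ from Lemma \ref{const} and apply Lemma \ref{local} to
$F-1\otimes F(x)$ at the point $x$.
\end{proof}

\section{An extension of isometries to $C(X,\ma)$}\label{sec:ext}

We begin with a standard formula from the theory of numerical ranges
(cf.\ \cite{BD}).

\begin{lemma}\label{limit}
For every element $F$ of a unital $C^{*}$-algebra,
\[
\lim_{t\to+\infty}(\|F+t1\|-t)=\max\re F.
\]
\end{lemma}

\begin{proof}
For large $t$ the element $t^{2}1+2t\re F$ is positive, so its norm is
$t^{2}+2t\max\re F$. Hence
\[
\|F+t1\|^{2}-t^{2}=\|t^{2}1+2t\re F+F^{*}F\|-t^{2}=2t\max\re F+O(1).
\]
Now divide by $\|F+t1\|+t=2t+O(1)$.
\end{proof}

\begin{prop}\label{key}
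For $j=1,2$, let $V_j$ be a self-adjoint linear subspace of a unital
$C^{*}$-algebra with $1\in V_j$, and let $L_j$ be a seminorm on $V_j$ with
$L_j(1)=0$. Suppose that $U:V_1\to V_2$ is a complex linear bijection such that
$U(1)=1$ and
\[
\|UF\|+L_2(UF)=\|F\|+L_1(F),\qquad F\in V_1.
\]
Then $\|UF\|=\|F\|$ and $L_2(UF)=L_1(F)$ for all $F\in V_1$.
\end{prop}

\begin{proof}
Adding a multiple of $1$ does not change $L_j$. Apply the hypothesis to $F+t1$,
subtract $t$, and let $t\to+\infty$. By Lemma \ref{limit},
\begin{equation}\label{eqre}
\max\re UF+L_2(UF)=\max\re F+L_1(F).
\end{equation}
Since $\re(iF)=-\im F$, replacing $F$ by $iF$ gives
\begin{equation}\label{eqim}
-\min\im UF+L_2(UF)=-\min\im F+L_1(F).
\end{equation}
Subtracting \eqref{eqim} from \eqref{eqre}, we see that $U$ preserves
\[
\Delta(F)=\max\re F+\min\im F.
\]

Let $h\in V_1$ be self-adjoint, and write $Uh=a+ib$ with $a,b\in V_2$
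self-adjoint. Adding $h$ to an element does not change its imaginary part, so
\[
\Delta(F+h)\le\Delta(F)+\max h=\Delta(F)+\Delta(h),\qquad F\in V_1.
\]
Take $F=U^{-1}(-ib)$. As $U$ preserves $\Delta$, we get
$\Delta(a)\le\Delta(-ib)+\Delta(a+ib)$, that is,
\[
\max a\le-\max b+\max a+\min b.
\]
Thus $\max b\le\min b$, so $b=c1$ for some $c\in\mathbb{R}$. Now \eqref{eqim}
with $F=\pm h$ reads $\mp c+L_2(Uh)=L_1(h)$. Therefore $c=0$ and
$L_2(Uh)=L_1(h)$. So $Uh$ is self-adjoint, and $\max Uh=\max h$ by
\eqref{eqre}.

For an arbitrary $F\in V_1$ it follows that $\re UF=U(\re F)$, and hence that
$\max\re UF=\max\re F$. Then \eqref{eqre} gives $L_2(UF)=L_1(F)$, and the
hypothesis gives $\|UF\|=\|F\|$.
\end{proof}

To apply this to Lipschitz maps, recall that $\Lip(X)\otimes\ma$ is dense in
$C(X,\ma)$ for the supremum norm. Indeed, given $F\in C(X,\ma)$ and
$\varepsilon>0$, choose $\delta>0$ such that $\|F(x)-F(x')\|\le\varepsilon$
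whenever $d(x,x')<\delta$. Cover $X$ by open balls of radius $\delta$ with
centers $x_1,\dots,x_n$, and put $g_k=\max\{\delta-d(\cdot,x_k),0\}$. The
functions $f_k=g_k/\sum_l g_l$ are Lipschitz, and
$\|F-\sum_k f_k\otimes F(x_k)\|_{\infty}\le\varepsilon$.

\begin{cor}\label{extension}
For $j=1,2$, let $X_j$ be a compact metric space and $\ma_j$ any unital
$C^{*}$-algebra. Let $U:\lxom\to\lxtm$ be a surjective complex linear isometry
with $U(1)=1$. Then $L(UF)=L(F)$ for all $F$, and $U$ extends to an isometric
Jordan $*$-isomorphism $J$ from $C(X_1,\ma_1)$ onto $C(X_2,\ma_2)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} to the subspaces $\Lip(X_j,\ma_j)$ of the
$C^{*}$-algebras $C(X_j,\ma_j)$, with $L_j=L$. It shows that $U$ preserves
$L(\cdot)$ and $\|\cdot\|_{\infty}$. Both subspaces are dense, so $U$ extends
to a unital surjective linear isometry $J$ between the two $C^{*}$-algebras,
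and Theorem \ref{kadison} applies to $J$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

What remains is a standard argument with centers; compare the description of
the isometries of $C(X,\ma)$ in \cite[Corollary 5]{HKO}. The next lemma is
classical (cf.\ \cite{Kad}), and we recall its proof.

\begin{lemma}\label{center}
A Jordan $*$-isomorphism $J:\mb_1\to\mb_2$ between unital $C^{*}$-algebras maps
the center of $\mb_1$ onto the center of $\mb_2$.
\end{lemma}

\begin{proof}
Write $\{a,b\}=ab+ba$ and $[a,b]=ab-ba$. The identities
\[
2aba=\{a,\{a,b\}\}-\{a^{2},b\},\qquad
[a,b]^{2}=\{a,bab\}-ab^{2}a-ba^{2}b
\]
show that $J([a,b]^{2})=[Ja,Jb]^{2}$. The commutator of two self-adjoint
elements is skew-adjoint, so it vanishes exactly when its square does. Hence
self-adjoint elements $a$ and $b$ commute if and only if $Ja$ and $Jb$ commute.
The lemma follows, since each $\mb_j$ and its center are spanned by their
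self-adjoint elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A map of the form (ii) is a unital linear bijection which preserves both
$\|\cdot\|_{\infty}$ and $L(\cdot)$, so (ii) implies (i).

Assume (i), and let $J$ be the extension given by Corollary \ref{extension}.
Since $U$ preserves $L(\cdot)$, it maps the constant maps onto the constant
maps. Thus
\[
J(1\otimes a)=1\otimes\psi(a),\qquad a\in\ma_1,
\]
for a unital surjective complex linear isometry $\psi:\ma_1\to\ma_2$.

A central element of $C(X_j,\ma_j)$ commutes with the constant maps, so it
takes its values in the center $\mathbb{C}1$ of $\ma_j$. The center of
$C(X_j,\ma_j)$ is therefore $C(X_j)\otimes1$. By Lemma \ref{center}, $J$
induces a Jordan $*$-isomorphism of $C(X_1)$ onto $C(X_2)$, which is
multiplicative because these algebras are commutative. By Gelfand duality there
is a homeomorphism $\varphi:X_2\to X_1$ with
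\[
J(f\otimes1)=(f\circ\varphi)\otimes1,\qquad f\in C(X_1).
\]
Since $2f\otimes a=\{f\otimes1,1\otimes a\}$, we obtain
$J(f\otimes a)=(f\circ\varphi)\otimes\psi(a)$. The maps $J$ and
$F\mapsto\psi\circ F\circ\varphi$ are linear and continuous for the supremum
norm, and they agree on the dense subspace $\Lip(X_1)\otimes\ma_1$. Hence they
are equal, which is the formula in (ii).

Finally, $L(f\circ\varphi)=L(U(f\otimes1))=L(f)$ for every $f\in\Lip(X_1)$.
Taking $f=d(\cdot,\varphi(y'))$, for which $L(f)\le1$, we get
$d(\varphi(y),\varphi(y'))\le d(y,y')$ for all $y,y'\in X_2$. The same argument
for $U^{-1}$ gives the corresponding inequality for $\varphi^{-1}$. So
$\varphi$ is an isometry.
\end{proof}

\section{Concluding comments and remarks}

Two questions are raised at the end of \cite{Oi2}. The first asks for the
unital surjective isometries of $\Lip(X,\ma)$ when $\ma$ is an arbitrary unital
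$C^{*}$-algebra. Corollary \ref{extension} shows that all of them are
restrictions of Jordan $*$-isomorphisms of $C(X,\ma)$, and the structure of
such isomorphisms is studied in \cite{Oi3}. The formula of Theorem \ref{main}
itself does not survive in this generality. For example, if
$\ma=\mathbb{C}^{2}$ and $\tau$ is a surjective isometry of $X$ other than the
identity, then $(f,g)\mapsto(f,g\circ\tau)$ is a unital surjective isometry
which is not of that form. The second question concerns isometries with
$U(1)\neq1$. Our argument uses $U(1)=1$ in its first step, and we do not
address that question.

Since the seminorms in Proposition \ref{key} are arbitrary apart from
$L_j(1)=0$, the proof of Corollary \ref{extension} applies unchanged to other
dense self-adjoint subspaces containing $1$. One example is $C^{1}([0,1],\ma)$
with the norm $\|F\|_{\infty}+\|F'\|_{\infty}$. Another is the domain of a
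densely defined $*$-derivation $D$ on a unital $C^{*}$-algebra, assumed to
contain $1$, with the norm $\|a\|+\|Da\|$.

\end{document}
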